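\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\cb}{C^{\infty}_{\rm b}}
\newcommand{\co}{C^{\infty}_{0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bound states in a constant electric field]{Bound states in a constant electric field\\ for potentials with bounded derivatives}
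\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stark Hamiltonian $-\Delta-Fx_1+V$ on $\rr^d$, where $V$ is bounded together with all its derivatives. For $d=1$ it is known to have no eigenvalues. We prove that for every $d\geq2$ it can have eigenvalues, even if $V$ is arbitrarily small, and that this is possible with $\|\nabla V\|_\infty\leq\lambda F$ if and only if $\lambda>1$. We also show that the ionization of a simple bound state by a weak field can be completely suppressed by a perturbation which tends to zero, with all its derivatives, as $F\to0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Field ionization}
A constant electric field, however weak, is expected to destroy every bound state of a charged particle, because the particle can tunnel to the region where its potential energy tends to $-\infty$. This goes back to Oppenheimer \cite{Op}. Mathematically, it says that the {\em Stark Hamiltonian}
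\[
H_F+V,\qquad H_F:=-\Delta-Fx_1,\quad F>0,
\]
has no eigenvalues in $L^2(\rr^d)$.

For decaying potentials this is well established, see Titchmarsh \cite{Ti}, Avron and Herbst \cite{AH}, and \cite{Si,HMS} for $N$-body systems. The eigenvalues of $-\Delta+V$ become resonances \cite{He}. A recent Rellich type theorem is given in \cite{AIIS}.

In one dimension no decay is needed. Bentosela, Carmona, Duclos, Simon, Souillard and Weder \cite{BCD} proved that the spectrum is purely absolutely continuous, for every $F>0$, as soon as $V$, $V'$ and $V''$ are bounded. The condition on $V''$ can be relaxed \cite{Sa,CK} but not dropped. Indeed, potentials of von Neumann--Wigner type \cite{NW}, which behave like $x^{-1/2}\sin(cx^{3/2})$, produce eigenvalues, see Naboko and Pushnitskii \cite{NP} and Liu \cite{Li}. They have to oscillate faster and faster in order to reflect a particle which keeps accelerating.

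For $d\geq2$, the commutator method requires the force $\p_1V$ to be smaller than the field at infinity. The work closest to ours is that of Sahbani \cite{Sa}, who proves absolute continuity for non-decaying potentials under a condition of this kind. He also shows, by an example with dense point spectrum, that boundedness of $\p_1V$ is not enough.

This leaves the question whether the one-dimensional theorem on absence of eigenvalues holds for $d\geq2$, i.e.\ whether bounds on $V$ and on its higher derivatives can replace the smallness of $\p_1V$. To our knowledge no eigenvalue was known for a potential with $V$, $\nabla V$ and $\nabla^2V$ bounded. By \cite{BCD}, a sum of one-dimensional potentials cannot give one.

In this paper we answer this question in the negative, in every dimension $d\geq2$, and we find the exact threshold on $\nabla V$.

\subsection{Results}
\subsubsection{Existence of bound states}
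We denote by $\cb(\rr^d)$ the space of smooth functions which are bounded together with all their derivatives. All potentials are real valued.

\begin{theorem}\label{thm1}
Let $d\geq2$, $F>0$ and $E\in\rr$.
\begin{enumerate}
\item There exists $V\in\cb(\rr^d)$ with $\|\nabla V\|_\infty\leq\lambda F$ such that $E$ is an eigenvalue of $H_F+V$ if and only if $\lambda>1$.
\item For every $\varepsilon>0$ there exists $V\in\cb(\rr^d)$ with $\|V\|_\infty\leq\varepsilon$ and $\|\nabla V\|_\infty\leq20F$ such that $E$ is an eigenvalue of $H_F+V$.
\item If $d\geq3$, there exist potentials in $\cb(\rr^d)$ satisfying the bound in {\rm(1)} for any given $\lambda>1$, or the bounds in {\rm(2)}, for which the eigenvalues of $H_F+V$ are dense in $[E,+\infty)$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the eigenfunction can be taken in the Schwartz space.
\end{theorem}

The constant $20$ has not been optimized. For $d=2$ we construct only one eigenvalue, and in no dimension do we determine the rest of the spectrum.

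\subsubsection{Suppression of ionization}
Our second result shows that the eigenfunction can be essentially a prescribed atomic bound state. We fix a potential $W$ such that
\[
{\rm(H1)}\quad
\begin{array}{l}
W\hbox{ is smooth outside a finite set},\quad W\in L^q_{\rm loc}(\rr^d)\hbox{ with }q\geq2,\ q>d/2,\\[1mm]
\p^\alpha W(x)=O(|x|^{-1-|\alpha|})\hbox{ as }|x|\to\infty,\quad\alpha\in\nn^d,
\end{array}
\]
and we assume that
\[
{\rm(H2)}\quad E_0<0\hbox{ is a simple eigenvalue of }-\Delta+W.
\]
Let $u_0$ be a corresponding real normalized eigenfunction. The basic example is the ground state of hydrogen.

\begin{theorem}\label{thm2}
Let $d\geq2$ and assume {\rm(H1)}, {\rm(H2)}.
\begin{enumerate}
\item Let $\lambda>1$. For all sufficiently small $F>0$ there exists $V_F\in\cb(\rr^d)$ with
\[
\|\nabla V_F\|_\infty\leq\lambda F,\qquad
\|\p^\alpha V_F\|_\infty\leq C_\alpha F^{(2+|\alpha|)/3},\quad\alpha\in\nn^d,
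\]
such that $H_F+W+V_F$ has an eigenvalue $E_F$ with an eigenfunction $u_F$. The constants $C_\alpha$ do not depend on $F$, and as $F\to0$ one has $E_F\to E_0$ and $u_F\to u_0$ in $L^2(\rr^d)$.
\item If $V\in\cb(\rr^d)$ and $\sup\p_1V<F$, then $H_F+W+V$ has no eigenvalues.
\end{enumerate}
\end{theorem}

Since $V_F$ is bounded, it does not change the mean field, and the total potential still tends to $-\infty$ as $x_1\to+\infty$. The non-existence statements in the two theorems are of a known type \cite{AH,Sa}. We include their short proofs.

\subsection{Outline of the proof}
Take $d=2$, $F=1$, $E=0$, and write $(x,y)$ for $(x_1,x_2)$. The idea is to transfer the energy gained from the field to the motion {\em across} the field. The momentum along the field then stays bounded, and no fast oscillation of $V$ in $x$ is needed.

We start from a one-dimensional barrier which traps a solution $\varphi$, up to a small oscillating tail. We put copies of this barrier at points $x_k=p_k^2$, with $x_{k+1}-x_k$ almost constant. The $k$-th copy carries the wave $\varphi(x-x_k)\e^{\ii p_ky}$.

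Next we remove the tail of the $k$-th wave {\em exactly}, in a strip where the $(k+1)$-th wave dominates it. The potential which does this is periodic in $y$ with wave number $p_{k+1}-p_k$. This wave number tends to $0$, so all derivatives of the potential stay bounded although $p_k\to\infty$.

Passing a solution from one separated mode to the next is a device known from counterexamples to unique continuation, see Pli\'s \cite{Pl} and Meshkov \cite{Me}. Here the potential must be real. We achieve this by writing the equation in Madelung's form \cite{Ma} and solving the continuity equation. A reflection symmetry forces the solution to be periodic.

The real part of the resulting function decays in $x$ but not in $y$. We make it decay in $y$ by the mechanism of \cite{NW}. This needs wave numbers of order $p_k$. However, there is no field in the $y$ direction, so the reflection can be spread over a distance larger than any power of $p_k$, and derivatives again stay bounded.

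Finally, for Thm.~\ref{thm2} we use the first wave of the chain to absorb the tunneling tail of the atomic state. An exponentially small multiple of the chain suffices.

\subsection{Plan of the paper}
Sect.~\ref{sec2} collects basic facts on Stark Hamiltonians and proves the non-existence statements. The one-dimensional barriers are constructed in Sect.~\ref{sec3}. Sect.~\ref{sec4} gives two ways of modifying a solution while keeping the potential real and smooth. The bound states are constructed in Sect.~\ref{sec5}.

\subsection{Notation}
\subsubsection{Coordinates and special functions}
We write $x=(x_1,x')\in\rr\times\rr^{d-1}$, $e_1=(1,0)$ and $t_+=\max(t,0)$. We fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,+\infty)$.

The Airy function satisfies $\Ai''(t)=t\Ai(t)$ and is positive on $[-1,+\infty)$. Both $\Ai(t)$ and $-\Ai'(t)$ equal $\exp(-\frac23t^{3/2}+O(\log t))$ as $t\to+\infty$.

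\subsubsection{Estimates}
For a family of functions on given sets, $f=\cO(M)$ means that $\sup|\p^\alpha f|\leq C_\alpha M$ for every $\alpha$, uniformly in the family. We write $f=\cO(k^{-\infty})$ if $f=\cO(k^{-n})$ for all $n$.

\section{Stark Hamiltonians}\label{sec2}
\subsection{Basic facts}
The operator $H_F$ is essentially selfadjoint on $\co(\rr^d)$, see \cite{AH,RS}. Its domain is therefore $\{u\in L^2:H_Fu\in L^2\}$, which is contained in $H^2_{\rm loc}$. By interior elliptic estimates, a potential satisfying (H1) is $H_F$-bounded with relative bound $0$. So all the operators in our theorems are selfadjoint on this domain.

We will use unique continuation in the following form: if $Q$ is locally bounded on a connected open set, a solution of $\Delta u=Qu$ which vanishes on a non-empty open subset vanishes identically \cite{RS}.

The parameters $F$ and $E$ can be removed by a change of variables. Setting $X=F^{1/3}(x+F^{-1}Ee_1)$, we have
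\begin{equation}\label{scaling}
-\Delta_x-Fx_1+F^{2/3}V(X)-E=F^{2/3}\big(-\Delta_X-X_1+V(X)\big).
\end{equation}

\subsection{Absence of eigenvalues}
\begin{proposition}\label{virial}
If $V\in\cb(\rr^d)$ and $\p_1V\leq F$, then $H_F+V$ has no eigenvalues.
\end{proposition}
\begin{proof}
Let $u$ be a real eigenfunction with eigenvalue $E$, and set $u_s=u(\cdot+se_1)$, $V_s=V(\cdot+se_1)$. Then $(H_F+V-E)u_s=(Fs+V-V_s)u_s$, and this function is orthogonal to $u$. Dividing by $s$ and letting $s\to0$ gives $\int(F-\p_1V)u^2dx=0$. Hence $\p_1V=F$ on the set $\{u\neq0\}$, which is dense by unique continuation. This contradicts the boundedness of $V$.
\end{proof}

The next proof follows the methods of Kato \cite{Ka} and Froese and Herbst \cite{FH}.

\begin{proposition}\label{rellich}
Let $d\geq2$ and assume {\rm(H1)}. If $V\in\cb(\rr^d)$ and $\sup\p_1V<F$, then $H_F+W+V$ has no eigenvalues.
\end{proposition}
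\begin{proof}
Let $u$ be a real eigenfunction with eigenvalue $E$. For $s\geq R$, with $R$ large, $u(s)=u(s,\cdot)$ is a smooth function with values in $H^2(\rr^{d-1})$. It solves
\[
u''=A(s)u,\qquad A(s)=-\Delta_{x'}+(W+V)(s,\cdot)-Fs-E,
\]
and $A'(s)\leq-\delta$ for some $\delta>0$. For $m\geq0$ set $u_m=\e^{ms}u$, $N=\|u\|^2$ and
\[
\cG_m=\|u_m'\|^2+m^2\|u_m\|^2-(u_m|Au_m)=\e^{2ms}(\cG_0+mN'+2m^2N).
\]
Then
\begin{equation}\label{mono}
\cG_m'=4m\|u_m'\|^2-(u_m|A'u_m)\geq\delta\e^{2ms}N.
\end{equation}
Let $\cM$ be the closed set of $m\geq0$ such that $\cG_m\leq0$ on $[R,+\infty)$.

We claim that $0\in\cM$. Otherwise $\cG_0\geq C^{-1}$ for large $s$, and
\[
N''=2\cG_0+4(u|Au)\geq2C^{-1}-CsN.
\]
Integrating against $\zeta(s/L)$, where $0\leq\zeta\in\co((1,2))$ and $\zeta\neq0$, we find that $\int_L^{2L}N\,ds$ stays away from $0$ as $L\to\infty$. This is impossible since $u\in L^2$.

By unique continuation $N$ does not vanish identically on $[R,+\infty)$, so $\cM$ is bounded. Let $m=\max\cM$. By \eqref{mono},
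\[
Y(s):=\int_s^\infty\e^{2mt}N(t)\,dt\leq-\delta^{-1}\cG_m(s).
\]
Let $m'=m+\epsilon$ with $\epsilon>0$. Since $m'\notin\cM$, for large $s$ we have
\[
0<\e^{-2\epsilon s}\cG_{m'}=\cG_m-\epsilon(Y''+2m'Y')\leq-\delta Y-\epsilon(Y''+2m'Y').
\]
If $\epsilon$ is small, $Z=\e^{m's}Y\geq0$ thus satisfies $Z''<-Z$ for large $s$. A non-negative strictly concave function on a half-line $[s_0,+\infty)$ is increasing. So $Z''$ is eventually less than a negative constant, which contradicts $Z\geq0$.
\end{proof}

\section{Barriers in one dimension}\label{sec3}
From now on $F=1$, until Subsect.~\ref{sec5.3}.

\subsection{Definition and first properties}
For a potential $v\in\co((1,+\infty))$, let $\varphi=\varphi_v$ be the solution of
\begin{equation}\label{ode}
-\varphi''-s\varphi+v(s)\varphi=0,\qquad\varphi(s)=\Ai(-s)\hbox{ for }s\leq1.
\end{equation}
We set $\cE_v(s)=\varphi'(s)^2+s\varphi(s)^2$, so that
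\begin{equation}\label{energy}
\cE_v'=\varphi^2+2v\varphi\varphi'.
\end{equation}

\begin{definition}
A {\em barrier of length $\ell$} is a potential $v\in\co((1,\ell/2))$ such that $\cE_v(\ell/2)=\ell^{-3}$.
\end{definition}

\begin{lemma}\label{tail}
Let $\ell$ be larger than some absolute constant, let $v$ be a barrier of length $\ell$ and let $h=\ell^{-1/2}$. Then $|\varphi|\leq2\ell^{-2}$ on $[\ell/2,\ell]$, and there exists $a\in[\ell/2,\ell/2+1]$ such that $\varphi\geq\frac12\ell^{-2}$ on $[a,a+h]$.
\end{lemma}
\begin{proof}
On $[\ell/2,\ell]$ we have $0\leq\cE_v'\leq\cE_v/s$, hence $\ell^{-3}\leq\cE_v\leq2\ell^{-3}$. This gives the upper bound. By Sturm comparison, $\varphi$ has at least three zeros in $[\ell/2,\ell/2+1]$, and so a positive local maximum at some point $a$ of this interval. There $\varphi(a)^2=\cE_v(a)/a\geq\ell^{-4}$. To the right of $a$, as long as $\varphi$ stays positive and $s\leq\ell$, we have $-\ell\varphi(a)\leq\varphi''\leq0$. Therefore $\varphi\geq\frac12\varphi(a)$ on $[a,a+h]$.
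\end{proof}

\subsection{Existence of barriers}
\begin{proposition}\label{barriers}
Let $\lambda>1$ and $\varepsilon>0$. For all sufficiently large $\ell$ there exist:
\begin{enumerate}
\item a barrier of length $\ell$ with $\|v'\|_\infty\leq\lambda$;
\item a barrier of length $\ell$ with $\|v\|_\infty\leq\varepsilon$ and $\|v'\|_\infty\leq17$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to obtain $\cE_v(\ell/2)\leq\ell^{-3}$. Indeed $\cE_{tv}(\ell/2)$ is continuous in $t\in[0,1]$ and $\cE_0(\ell/2)\geq\cE_0(1)>\ell^{-3}$, so that some $tv$ is a barrier.

(1) Set $\delta=\lambda-1$. Fix a smooth function $j$ with $j=0$ on $(-\infty,0]$, $0\leq j'\leq\lambda$, and $j'=\lambda$ on $[1,+\infty)$. Since $j(s)-s\to+\infty$ as $s\to\pm\infty$, the operator $-\p_s^2-s+j(s)$ has compact resolvent, and hence an eigenvalue $\sigma>1$. Translating by $\sigma$, we see that the solution of \eqref{ode} with potential $j(s-\sigma)$ is in $L^2(\rr)$. For large $s$ it is thus a multiple of $\Ai(\delta^{1/3}s+{\rm const})$.

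Let $L=\ell/5$ and
\[
v(s)=j(s-\sigma)-2j(s-\sigma-L)+j(s-\sigma-2L).
\]
For large $\ell$ we have $|v'|\leq\lambda$ and $\supp v\subset[\sigma,\sigma+2L+1]\subset(1,\ell/2)$. Set $Q=v-s$ and $M=(\varphi'^2+(1+|Q|)\varphi^2)^{1/2}$. Since $v=j(\cdot-\sigma)$ up to $s_1=\sigma+L$, we have
\[
\log M(s_1)\leq-\tfrac23\delta^{1/2}L^{3/2}+O(L).
\]
From $\varphi''=Q\varphi$ we get, almost everywhere,
\[
(\log M)'\leq\frac{1+2Q_+}{2(1+|Q|)^{1/2}}+\frac{|Q'|}2\leq Q_+^{1/2}+C.
\]
For $s\geq s_1$ we have $Q_+(s)\leq(\delta L+C-(\lambda+1)(s-s_1))_+$. Integrating, we obtain
\[
\log M(\ell/2)\leq-\tfrac23\delta^{1/2}\Big(1-\frac{\delta}{\lambda+1}\Big)L^{3/2}+O(L).
\]
Since $\delta<\lambda+1$ and $\cE_v(\ell/2)\leq M(\ell/2)^2$, this proves (1).

(2) We use a truncated potential of von Neumann--Wigner type, as in \cite{NP,Li}. For $s\geq1$ write $\sqrt s\,\varphi=\cE_v^{1/2}\sin\tau$ and $\varphi'=\cE_v^{1/2}\cos\tau$. Then
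\begin{equation}\label{pruefer}
\tau'=\sqrt s+\frac{\sin2\tau}{4s}-\frac{v\sin^2\tau}{\sqrt s},\qquad
(\log\cE_v)'=\frac{\sin^2\tau}s+\frac{v\sin2\tau}{\sqrt s}.
\end{equation}
Let $\zeta(s)=\chi(s-s_0)\chi(\ell/2-s)$. We substitute $v=-8\zeta(s)s^{-1/2}\sin2\tau$ in the first equation and solve it with the value of $\tau(1)$ given by \eqref{ode}. This defines $v\in\co((s_0,\ell/2))$, and $\tau'=\sqrt s+O(s^{-1})$. Hence
\[
|v|\leq8s_0^{-1/2}\leq\varepsilon,\qquad|v'|\leq16+O(s_0^{-1/2})\leq17,
\]
if $s_0$ is fixed large enough.

For $n=2,4$ we have $s^{-1}\cos n\tau=n^{-1}s^{-3/2}(\sin n\tau)'+O(s^{-5/2})$, so this function has a primitive bounded uniformly in $\ell$. The second equation in \eqref{pruefer} then gives $\log\cE_v(\ell/2)=(\frac12-4)\log\ell+O(1)$, which proves (2).
\end{proof}

\section{Modifying solutions with real potentials}\label{sec4}
\subsection{Gluing of non-vanishing solutions}
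We consider complex functions of $(\xi,t)\in[0,1]\times\rr/2\pi\zz$, and call $f$ {\em symmetric} if $f(\xi,-t)=\overline{f(\xi,t)}$. For parameters $\nu\in[\frac14,1]$ and $\mu\in[0,1]$ we set
\[
U(f):=\e^{-f}(\p_\xi^2+2\ii\nu\p_t+\mu\p_t^2)\e^f=f_{\xi\xi}+f_\xi^2+2\ii\nu f_t+\mu(f_{tt}+f_t^2).
\]

\begin{lemma}\label{glue}
For every $B>0$ there exist $\eta_0,C>0$, independent of $\nu,\mu$, with the following property. Let $g=g(\xi)$ be smooth and real, with $\|g'\|_{C^4}\leq B$. Let $f_1$ be smooth and symmetric, with $U(f_1)$ real and $\eta:=\|f_1-g\|_{C^5}\leq\eta_0$. Then there exists a smooth symmetric $f$ such that:
\begin{enumerate}
\item $f=g$ for $\xi\leq\frac14$ and $f=f_1$ for $\xi\geq\frac34$;
\item $U(f)$ is real and $\|U(f)-U(g)\|_{C^1}\leq C\eta$;
\item $f$ stays in a bounded subset of $C^\infty$ when $g$ and $f_1$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $f_0=g+\chi(\xi)(f_1-g)$ and $\beta=\im f_0$. The functions $\beta$ and $\im U(f_0)$ are odd in $t$, and the latter is supported in $\frac13\leq\xi\leq\frac23$. For a real function $\gamma$ we have
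\[
\im U(f_0+\gamma)=\im U(f_0)+2\beta_\xi\gamma_\xi+2(\nu+\mu\beta_t)\gamma_t.
\]
If $\eta_0$ is small, then $\nu+\mu\beta_t\geq\frac18$. Fix $\zeta\in\co((0,1))$ equal to $1$ on $[\frac14,\frac34]$ and set
\[
X=\frac{\zeta(\xi)\beta_\xi}{\nu+\mu\beta_t},\qquad Y=-\frac{\im U(f_0)}{2(\nu+\mu\beta_t)}.
\]
Both functions are $O(\eta)$ in $C^3$, and both are odd and $2\pi$-periodic in $t$. Let $\gamma$ be the solution, for $t\in\rr$, of the transport equation
\begin{equation}\label{transport}
\gamma_t+X\gamma_\xi=Y,\qquad\gamma(\xi,0)=0.
\end{equation}
The functions $\gamma(\xi,-t)$ and $\gamma(\xi,2\pi-t)$ solve the same differential equation, and they agree with $\gamma$ at $t=0$ and at $t=\pi$ respectively. So both are equal to $\gamma$. Hence $\gamma$ is even and $2\pi$-periodic in $t$.

It is therefore enough to integrate \eqref{transport} along characteristics for $|t|\leq\pi$. This gives $\|\gamma\|_{C^3}\leq C\eta$, and bounds each $C^n$ norm of $\gamma$ in terms of the $C^n$ norms of $X$ and $Y$. If $\pi\|X\|_\infty\leq\frac1{12}$, it also shows that $\gamma$ is supported in $\frac14\leq\xi\leq\frac34$, where $\zeta=1$. Thus $f=f_0+\gamma$ satisfies (1) and (3), and $U(f)$ is real. The bound in (2) follows from $\|f-g\|_{C^3}\leq C\eta$.
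\end{proof}

\subsection{Removing an error term from a real solution}
An error term cannot be moved into the potential by dividing it by a function which has zeros. The next identity first corrects the solution near its nodal set.

\begin{lemma}\label{nodal}
Let $Q,\rho,c,r$ be smooth real functions on an open subset of $\rr^d$, such that $\rho$ and $c^2+|\nabla c|^2$ have no zeros and $(-\Delta+Q)(\rho c)=\rho r$. Set
\begin{equation}\label{defK}
\begin{aligned}
b&=\frac{r}{2(c^2+|\nabla c|^2)},\\
K&=\Delta(bc)+|\nabla(bc)|^2+2\rho^{-1}\nabla\rho\cdot\nabla(bc)+2\nabla b\cdot\nabla c-2bc.
\end{aligned}
\end{equation}
Then $(-\Delta+Q+K)(\rho c\,\e^{bc})=0$.
\end{lemma}
\begin{proof}
With $Z=bc$ we have
\[
\e^{-Z}(-\Delta+Q)(\rho c\,\e^Z)=\rho r-2\nabla Z\cdot\nabla(\rho c)-(\Delta Z+|\nabla Z|^2)\rho c.
\]
Moreover $\nabla Z\cdot\nabla(\rho c)=c\nabla Z\cdot\nabla\rho+\rho b|\nabla c|^2+\rho c\nabla b\cdot\nabla c$ and $r-2b|\nabla c|^2=2bc^2$. So the right hand side equals $-K\rho c$.
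\end{proof}

\section{The bound states}\label{sec5}
Both theorems will be deduced from the following proposition.

\begin{proposition}\label{main}
Let $d\geq2$. There exist absolute constants $\ell_0,C_0$ such that, for every barrier $v$ of length $\ell\geq\ell_0$, there are a potential $V\in\cb(\rr^d)$ and a real Schwartz function $u\neq0$ with the following properties:
\begin{enumerate}
\item $(-\Delta-x_1+V)u=0$;
\item $\|V\|_\infty\leq\|v\|_\infty+C_0\ell^{-1/2}$ and $\|\nabla V\|_\infty\leq\|v'\|_\infty+C_0\ell^{-1/2}$;
\item for $x_1\leq0$ one has
\[
V(x)=V_\perp(x'),\qquad u(x)=\Ai(p^2-x_1)\rho_\perp(x')\cos(px_2),
\]
where $p>0$, $\rho_\perp$ is positive and bounded, and $\nabla\log\rho_\perp\in\cb$.
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections. We first take $d=2$, with coordinates $(x,y)$. We fix $v$ and $\ell$, and let $\varphi,h,a$ be as in Lemma \ref{tail}. Constants may depend on $v$ and $\ell$ unless they are called absolute. They never depend on the integers $k$ and $k_0$ introduced below.

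\subsection{A solution decaying along the field}
\subsubsection{The chain of waves}
For $k\geq1$ set
\[
p_k=\sqrt\ell\,\frac{\Gamma(k+\frac12)}{\Gamma(k)},\qquad\omega_k=\frac{p_k}{2k},\qquad x_k=p_k^2,\qquad\ell_k=x_{k+1}-x_k.
\]
Then $p_k\sim\sqrt{\ell k}$ as $k\to\infty$, and
\begin{equation}\label{pk}
p_k=2k\omega_k,\qquad p_{k+1}=(2k+1)\omega_k,\qquad\omega_k\to0,\qquad\ell_k\to\ell.
\end{equation}
We only consider $k\geq k_0$, where $k_0$ is large. In particular $|\ell_k-\ell|\leq\frac14$ and $\omega_k\leq1\leq p_k$.

By Sard's theorem we can fix $\theta\in(\frac12,1)$ such that $\pm\theta$ are regular values of the smooth function $\varphi(s)/\varphi(s-\ell)$ on $[a,\ell]$. The function
\[
\psi_k(x,y)=\theta^k\varphi(x-x_k)\e^{\ii p_ky}
\]
solves $(-\Delta-x+v(x-x_k))\psi_k=0$. We cover the plane by the strips
\[
P_k=\{x_{k-1}+\ell\leq x\leq x_k+a\},\qquad J_k=\{x_k+a\leq x\leq x_k+\ell\},
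\]
except that $P_{k_0}$ is the half-plane $\{x\leq x_{k_0}+a\}$. On $J_k$ we use the variable $s=x-x_k\in[a,\ell]$. We denote by $J_k^-$ and $J_k^+$ the parts of $J_k$ where $s\leq a+h$ and $s\geq\ell-h$ respectively, and by $J_k^0$ the remaining part. On $J_k$ both $\psi_k$ and $\psi_{k+1}$ solve the free equation $(-\Delta-x)\psi=0$.

\subsubsection{The junctions}
\begin{lemma}\label{chain}
If $\ell_0$ and $k_0$ are large enough, there exist a potential $V_1\in\cb(\rr^2)$ and a smooth solution $\psi$ of $(-\Delta-x+V_1)\psi=0$ such that:
\begin{enumerate}
\item $\psi=\psi_k$ and $V_1=v(x-x_k)$ on $P_k$;
\item $\psi=\psi_k+\psi_{k+1}$ and $V_1=0$ on $J_k^0$;
\item $|V_1|+|\nabla V_1|\leq C_1\ell^{-1/2}$ on $J_k^\pm$, for an absolute constant $C_1$;
\item on $J_k$ one has $\psi=\theta^k\e^{\ii p_ky}w_k(s,\omega_ky)$ with $w_k=\cO(1)$, and $|w_k|\geq C^{-1}$ on $J_k^\pm$.
\end{enumerate}
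\end{lemma}
\begin{proof}
We only have to define $\psi$ and $V_1$ on $J_k^\pm$. Set $t=\omega_ky$ and
\[
\begin{array}{lllll}
\hbox{on }J_k^-:&s=a+h\xi,&p=p_k,&\phi_1=\varphi(s),&\phi_2=\theta\varphi(s-\ell_k),\\[1mm]
\hbox{on }J_k^+:&s=\ell-h\xi,&p=p_{k+1},&\phi_1=\theta\varphi(s-\ell_k),&\phi_2=\varphi(s).
\end{array}
\]
In both cases $\xi\in[0,1]$, and the line $\xi=1$ borders $J_k^0$. On $J_k^\pm$ we have
\[
\psi_k+\psi_{k+1}=\theta^k\e^{\ii py}(\phi_1+\phi_2\e^{\mp\ii t}).
\]
On $J_k^-$, Lemma \ref{tail} gives $\frac12\ell^{-2}\leq\phi_1\leq2\ell^{-2}$, while $|\phi_2|\leq\Ai(\ell/3)\leq\ell^{-4}$. On $J_k^+$, $\phi_1$ lies between two positive absolute constants, while $|\phi_2|\leq2\ell^{-2}$.

Each $\phi_i$ solves an equation $\p_\xi^2\phi_i=q_i\phi_i$, where $q_i$ is affine and $|q_i|\leq2$ on $[0,1]$. Its $C^n$ norm in $\xi$ is therefore at most $C_n\sup|\phi_i|$, with $C_n$ absolute. It follows that
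\[
g=\log\phi_1,\qquad f_1=g+\log(1+\phi_1^{-1}\phi_2\e^{\mp\ii t})
\]
satisfy $\|g'\|_{C^4}\leq B$ and $\|f_1-g\|_{C^5}\leq B\ell^{-2}$, with $B$ absolute. Moreover $f_1$ is symmetric, and $g,f_1$ are bounded in $C^\infty$ uniformly in $k$.

Let $\nu=h^2p\,\omega_k$ and $\mu=h^2\omega_k^2$. As $k\to\infty$ we have $\nu\to\frac12$ and $\mu\to0$. For any $f(\xi,t)$,
\[
(\Delta+p^2)(\e^{\ii py+f})=\ell\,U(f)\e^{\ii py+f}.
\]
Hence $U(g)=U(f_1)=\ell^{-1}(p^2-x)$, which is real. If $B\ell_0^{-2}\leq\eta_0$, we can take $f$ from Lemma \ref{glue} and set
\[
\psi=\theta^k\e^{\ii py+f},\qquad V_1=\ell\,\big(U(f)-U(g)\big)\quad\hbox{on }J_k^\pm.
\]
These functions satisfy the equation and match smoothly with (1) and (2). Since $\p_x=\mp\ell^{1/2}\p_\xi$ and $\p_y=\omega_k\p_t$, Lemma \ref{glue} (2) gives (3). Lemma \ref{glue} (3) gives (4) and $V_1\in\cb(\rr^2)$.
\end{proof}

\subsubsection{The nodal set}
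We now pass to the real solution $\re\psi$. The arithmetic relations in \eqref{pk} serve to keep its zeros in $J_k$ non-degenerate.

\begin{lemma}\label{nondeg}
If $k_0$ is large enough, then $|\re\psi|+|\nabla\re\psi|\geq C^{-1}k^{-1}\theta^k$ on $J_k$.
\end{lemma}
\begin{proof}
Set $R=\theta^{-k}\re\psi$. By Lemma \ref{chain} (4), $\p_yR=-p_k\theta^{-k}\im\psi+O(\omega_k)$, so
\begin{equation}\label{low}
|R|+p_k^{-1}|\p_yR|\geq|w_k|-Ck^{-1}.
\end{equation}
This proves the claim on $J_k^\pm$. On $J_k^0$ we have
\[
R=\varphi(s)\cos(p_ky)+\theta\varphi(s-\ell_k)\cos(p_{k+1}y).
\]
By the choice of $\theta$, the compactness of $[a,\ell]$ and the fact that $\ell_k\to\ell$, at each $s\in[a,\ell]$ one of the two quantities
\[
\big||\varphi(s)|-\theta\varphi(s-\ell_k)\big|,\qquad
\big|\varphi'(s)\varphi(s-\ell_k)-\varphi(s)\varphi'(s-\ell_k)\big|
\]
is at least $C^{-1}$. In the first case $|w_k|\geq C^{-1}$ and we use \eqref{low}. In the second case we solve for the two cosines in terms of $R$ and $\p_xR$, and get
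\[
|R|+|\p_xR|\geq C^{-1}\big(|\cos nt|+|\cos(n+1)t|\big),\qquad n=2k,\quad t=\omega_ky.
\]
Write $nt\equiv\frac\pi2+\epsilon_1$ and $(n+1)t\equiv\frac\pi2+\epsilon_2$ modulo $\pi$, with $|\epsilon_i|\leq\frac\pi2$. Then $(n+1)\epsilon_1-n\epsilon_2\equiv\frac\pi2$ modulo $\pi$. Therefore
\[
|\cos nt|+|\cos(n+1)t|\geq\tfrac2\pi(|\epsilon_1|+|\epsilon_2|)\geq(n+1)^{-1}.\qedhere
\]
\end{proof}

We factor $\re\psi=A(x)c(x,y)$ as follows. On $P_k$ we set
\[
A=\theta^k\varphi(x-x_k),\qquad c=\cos(p_ky).
\]
On $J_k$ we set
\[
A=\theta^k\Big(1-\chi\big(\tfrac{s-a}h\big)\Big)\varphi(s)+\theta^{k+1}\chi\big(\tfrac{s-a}h\big)\varphi(s-\ell_k),\qquad c=A^{-1}\re\psi.
\]
On $J_k$ the function $\theta^{-k}A$ is positive, and both it and its inverse are $\cO(1)$. So $A$ and $c$ are smooth on $\rr^2$, and Lemmas \ref{chain} and \ref{nondeg} give
\begin{equation}\label{boundc}
|\p^\alpha c|\leq C_\alpha k^{|\alpha|/2},\qquad c^2+|\nabla c|^2\geq C^{-1}k^{-2}\quad\hbox{on }P_k\cup J_k.
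\end{equation}

\subsection{Decay across the field}
\subsubsection{The weight}
For $k>k_0$ let $T_k=\{\frac12\leq x-x_k\leq1\}\subset P_k$, and let $T_{k_0}=\emptyset$. On $T_k\cup J_k$ we have $A>0$ and $A'/A=\cO(1)$. Let $q(x)$ be the smooth function which is locally constant outside the strips $T_k$ and is given on $T_k$ by
\[
q(x)=(k-1)^{1/3}+\big(k^{1/3}-(k-1)^{1/3}\big)\chi\big(2(x-x_k)-1\big).
\]
On $P_k\cup J_k$ we have $q'=\cO(k^{-2/3})$. We set
\[
G=\Lambda^2,\qquad\Lambda=\log(\e^{q(x)}+y^2).
\]

\begin{lemma}\label{weight}
On $P_k\cup J_k$ one has $\p_xG=\cO(k^{-1/3})$ and $\p_yG=\cO(k^{-\infty})$.
\end{lemma}
\begin{proof}
Consider $\Lambda$ as a function of $(q,y)$. We have $\Lambda\geq q\geq1$ and $|y|\leq\e^{\Lambda/2}$. Starting from $\p_q\Lambda=\e^{q-\Lambda}$ and $\p_y\Lambda=2y\e^{-\Lambda}$, we get by induction
\[
\p_q^i\Lambda=O(\e^{q-\Lambda})\ \hbox{ for }i\geq1,\qquad
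\p_q^i\p_y^j\Lambda=O(\e^{-\Lambda/2})\ \hbox{ for }j\geq1.
\]
Hence $\p_q^iG=O(\Lambda\e^{q-\Lambda})=O(q)$ for $i\geq1$, and $\p_q^i\p_y^jG=O(\Lambda\e^{-\Lambda/2})=O(\e^{-q/4})$ for $j\geq1$. The lemma follows from the chain rule.
\end{proof}

\subsubsection{Proof of Prop.~\ref{main}}
Set $\rho=A\e^{-G}$ and
\[
V_2=V_1-2\frac{A'}A\p_xG-\Delta G+|\nabla G|^2.
\]
The function $\p_xG$ is supported in the strips $T_k$, where $A>0$ and $\p_xc=0$. So $V_2$ is smooth, and the equation for $\re\psi=Ac$ gives
\[
(-\Delta-x+V_2)(\rho c)=\rho r,\qquad r=2\p_yG\,\p_yc.
\]
We apply Lemma \ref{nodal} on the dense open set $\{A\neq0\}$. By \eqref{boundc} and Lemma \ref{weight}, the function $b$ in \eqref{defK} is smooth on $\rr^2$, and $b=\cO(k^{-\infty})$ on $P_k\cup J_k$.

The only term of $K$ which involves $A$ is $2(A'/A)\p_x(bc)$. It vanishes on $P_k\setminus T_k$, since $G$ and $c$ depend only on $y$ there. Hence $K$ extends smoothly to $\rr^2$, and $K=\cO(k^{-\infty})$ on $P_k\cup J_k$. We set
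\[
V=V_2+K,\qquad u=\e^{-G+bc}\re\psi.
\]
Then (1) holds on $\rr^2$ by continuity. On $P_k\cup J_k$ we have $V-V_1=\cO(k^{-1/3})$, with constants independent of $k_0$. So $V\in\cb(\rr^2)$, and for $k_0$ large Lemma \ref{chain} gives (2) with the constant $C_1+1$.

Every derivative of $\re\psi$ decays exponentially as $|x|\to\infty$, uniformly in $y$. This follows from $\theta<1$ for $x\to+\infty$, and from the decay of $\Ai$ for $x\to-\infty$. Moreover $bc$ and $\nabla G$ belong to $\cb$, and $G\geq\log^2(1+y^2)$. Hence $u$ is a Schwartz function. On $P_{k_0}$ the functions $G$, $b$ and $c$ depend only on $y$. This gives (3) with $p=p_{k_0}$ and $\rho_\perp=\theta^{k_0}\e^{-G+bc}$, and shows that $u\neq0$.

If $d\geq3$, let $z\in\rr^{d-2}$ denote the remaining variables and set $\phi(z)=\exp(-(1+\epsilon^2|z|^2)^{1/2})$. We replace $u$ by $u\phi$ and $V$ by $V+\phi^{-1}\Delta\phi$. The added potential is in $\cb$ and its $C^1$ norm is $O(\epsilon^2)$. For small $\epsilon$ the proposition holds with $C_0=C_1+2$. \qed

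\subsection{Proof of Thm.~\ref{thm1}}\label{sec5.3}
The condition $\lambda>1$ is necessary by Prop.~\ref{virial}. For the existence statements we may assume $F=1$ and $E=0$, by \eqref{scaling}. We apply Prop.~\ref{barriers} with $\frac12(1+\lambda)$ and $\frac12\varepsilon$ in place of $\lambda$ and $\varepsilon$, and then Prop.~\ref{main} with $\ell$ large. This proves (1) and (2), with strict inequalities in the bounds on $V$.

For (3) we use the following special case of the theorem of Damanik, Sims and Stolz \cite{DSS}. Let $0\leq f\in\co((-\frac12,\frac12))$, $f\neq0$, and let $w(z)=\sum_{n\in\zz}a_nf(z-n)$, where the $a_n$ are independent and uniformly distributed on $\{0,1\}$. Then $-\p_z^2+w$ almost surely has pure point spectrum. This spectrum is almost surely $[0,+\infty)$, because $w\geq0$ vanishes on arbitrarily long intervals.

Fix such a $w$ with $f$ small in $C^1$, and let $V$ be the potential just constructed on $\rr^2$. Then $V(x_1,x_2)+\sum_{j=3}^dw(x_j)$ satisfies the required bounds. Products of eigenfunctions give a set of eigenvalues dense in $[0,+\infty)$. \qed

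\subsection{Proof of Thm.~\ref{thm2}}
Part (2) is Prop.~\ref{rellich}. To prove (1), we fix $V$ and $u$ as in Prop.~\ref{main}, with $\|\nabla V\|_\infty<\lambda$. We set
\[
I=|E_0|,\qquad S=I^{3/2}F^{-1}.
\]
We also fix $\delta\in(0,I/20)$ smaller than the distance from $E_0$ to the rest of the spectrum of $-\Delta+W$. All estimates below are for $F\to0$.

\subsubsection{A comparison operator}
Fix $\zeta\in\co(\{|x|<I/2\})$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. Fix also a smooth function $m\geq-I+\delta$ on $\rr$ such that $m(t)=-t$ for $t\leq I-2\delta$. Set $W_F=\zeta(Fx)W$ and define the form sum
\[
\tilde H=-\Delta+\tilde Q,\qquad\tilde Q=W_F+F^{2/3}V_\perp(F^{1/3}x')+m(Fx_1).
\]
On the core $\co(\rr^d)$ of $-\Delta+W$, the operators $\tilde H$ converge to $-\Delta+W$. So they converge in the strong resolvent sense.

Let $j_0^2+j_1^2=1$ be a fixed smooth partition of unity dilated by $F^{-1/2}$, with $j_0$ supported in $|x|\leq2F^{-1/2}$ and $j_1$ in $|x|\geq F^{-1/2}$. The IMS formula \cite{CFKS} gives
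\[
\tilde H\geq j_0(-\Delta+W)j_0+(E_0+\delta)j_1^2-o(1)\geq E_0+\delta-j_0Rj_0-o(1),
\]
where $R=(E_0+\delta+\Delta-W)_+$ has finite rank. If $\mu_n$ denotes the $n$-th min-max value, we deduce that
\[
\min\big(\mu_n(-\Delta+W),E_0+\delta\big)-o(1)\leq\mu_n(\tilde H)\leq\mu_n(-\Delta+W)+o(1),
\]
the upper bound being given by trial functions in $\co$. Hence $\tilde H$ has a simple eigenvalue $E_F\to E_0$, at distance at least $\delta/2$ from the rest of its spectrum. By strong convergence of the spectral projections, it has a real normalized eigenfunction $\tilde u$ with $\tilde u\to u_0$ in $L^2$.

We will use the standard Agmon estimate \cite{Ag} in the following form. Let $\Phi$ be uniformly Lipschitz with $\Phi(0)=0$, and assume that $\tilde Q-E_F-|\nabla\Phi|^2\geq C^{-1}$ outside a fixed ball. Then, uniformly in $F$ and in $w$ in the domain of $\tilde H$,
\begin{equation}\label{agmon}
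\|\e^\Phi w\|\leq C\big(\|w\|+\|\e^\Phi(\tilde H-E_F)w\|\big).
\end{equation}
Outside a fixed ball we have $\tilde Q-E_F\geq\frac34\delta$, and even $\tilde Q-E_F\geq\frac25I$ where $Fx_1\leq I/2$. Fix $\gamma>0$ with $\gamma^2\leq\delta/2$ and $\gamma\leq\sqrt I/25$. Then \eqref{agmon} applies to the two weights
\[
\Phi_1=\gamma|x|,\qquad\Phi_2=\gamma|x|+\tfrac12\sqrt I\,\min\big((x_1)_+,I/(2F)\big).
\]

Let $L=(I-2\delta)/F$ and $\Sigma=\{L-1<x_1<L\}$. Using $\Phi_2$ and interior elliptic estimates, we obtain
\begin{equation}\label{decay1}
\e^{\gamma|x|}\tilde u=\cO(\e^{-S/4})\quad\hbox{on }\Sigma.
\end{equation}

\subsubsection{Adding the chain}
With $X=F^{1/3}(x+F^{-1}E_Fe_1)$, set $u^\sharp(x)=u(X)$ and $V^\sharp(x)=F^{2/3}V(X)$. By \eqref{scaling}, $(H_F+V^\sharp-E_F)u^\sharp=0$. For $x_1\leq L$ we have $X_1\leq0$. In this half-space, Prop.~\ref{main} (3) shows that $H_F+W_F+V^\sharp$ coincides with $\tilde H$, and that
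\[
u^\sharp=\rho^\sharp\cos(pF^{1/3}x_2),\qquad
\rho^\sharp=\Ai\big(p^2+F^{-2/3}(|E_F|-Fx_1)\big)\rho_\perp(F^{1/3}x').
\]
We have $\rho_\perp(F^{1/3}x')\geq C^{-1}\e^{-CF^{1/3}|x'|}$ and $\frac23(2\delta/I)^{3/2}<\frac1{20}$. The asymptotics of $\Ai$ therefore give
\begin{equation}\label{lower}
\rho^\sharp\geq\e^{-S/20-\gamma|x|},\qquad\nabla\log\rho^\sharp=\cO(1)\quad\hbox{on }\Sigma.
\end{equation}
On $\supp W_F$ we have $\gamma|x|\leq S/50$ and $|u^\sharp|\leq\exp(-\frac232^{-3/2}S+o(S))$. Since $\frac232^{-3/2}-\frac1{50}>\frac15$ and $\|W_F\|$ grows at most like a power of $F^{-1}$, this gives
\begin{equation}\label{source}
\|\e^{\gamma|x|}W_Fu^\sharp\|\leq C\e^{-S/5}.
\end{equation}

Fix a closed ball $B$ which contains no singularity of $W$ and no zero of $u_0$, and a smooth function $\zeta_B\geq0$, $\zeta_B\neq0$, supported in its interior. By elliptic regularity, $\tilde u\to u_0$ in $C^\infty(B)$. We set
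\[
\beta=\frac{(\tilde u|W_Fu^\sharp)}{(\tilde u|\zeta_B\tilde u)}=O(\e^{-S/5}).
\]
Then $\beta\zeta_B\tilde u-W_Fu^\sharp$ is orthogonal to $\tilde u$, so there is a unique real $w\perp\tilde u$ with
\[
(\tilde H-E_F)w=\beta\zeta_B\tilde u-W_Fu^\sharp.
\]
The spectral gap, \eqref{source} and \eqref{agmon} with the weight $\Phi_1$ give $\|\e^{\gamma|x|}w\|\leq C\e^{-S/5}$. By interior elliptic estimates,
\begin{equation}\label{decay2}
\e^{\gamma|x|}w=\cO(\e^{-S/5})\ \hbox{ on }\Sigma,\qquad w=\cO(1)\ \hbox{ on }B.
\end{equation}

Now let $\kappa=\e^{-S/10}$ and $\chi_L(x)=\chi(L-x_1)$, and set
\[
u_1=\kappa u^\sharp+\chi_L(\tilde u+\kappa w).
\]
Since $\chi_L=1$ on $\supp W_F\cup B$, we have
\begin{equation}\label{errors}
(H_F+W_F+V^\sharp-E_F)u_1=\kappa\beta\zeta_B\tilde u-[\Delta,\chi_L](\tilde u+\kappa w).
\end{equation}

\subsubsection{Removing the two errors}
The first term on the right of \eqref{errors} is supported in $B$, where $u_1\to u_0$ in $C^\infty$. It is cancelled by adding the potential
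\[
K_B=-\kappa\beta\zeta_B\tilde u/u_1=\cO(\e^{-S/5}).
\]

The second term is supported in $\{\frac13\leq L-x_1\leq\frac23\}\subset\Sigma$. On $\Sigma$ we set $\rho=\kappa\rho^\sharp$, write $u_1=\rho c$, and write this term as $\rho r$. By \eqref{decay1}, \eqref{lower} and \eqref{decay2},
\[
c=\cos(pF^{1/3}x_2)+\cO(\e^{-S/10}),\qquad r=\cO(\e^{-S/10}).
\]
In particular $c^2+|\nabla c|^2\geq C^{-1}F^{2/3}$. The functions $b$ and $K$ of Lemma \ref{nodal} are thus $\cO(\e^{-S/20})$. They are supported in $\supp r$, so $bc$ and $K$ extend by zero to smooth functions on $\rr^d$. We set
\[
u_F=u_1\e^{bc},\qquad V_F=V^\sharp+(W_F-W)+K_B+K.
\]
Then $u_F\in L^2\cap H^2_{\rm loc}$ and $(H_F+W+V_F)u_F=E_Fu_F$, so $u_F$ is in the domain of $H_F$. Since $\kappa\|u^\sharp\|=\kappa F^{-d/6}\|u\|\to0$, we have $u_F\to u_0$ in $L^2$.

Finally, $\|\p^\alpha V^\sharp\|_\infty=F^{(2+|\alpha|)/3}\|\p^\alpha V\|_\infty$, and $\|\p^\alpha(W_F-W)\|_\infty\leq C_\alpha F^{1+|\alpha|}$ by (H1). This gives the bounds on $\p^\alpha V_F$. It also gives $\|\nabla V_F\|_\infty\leq F\|\nabla V\|_\infty+O(F^2)\leq\lambda F$ for small $F$. \qed

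\begin{thebibliography}{CFKS}
\bibitem[AIIS]{AIIS} T.~Adachi, K.~Itakura, K.~Ito, E.~Skibsted, {\em Spectral theory for one-body Stark operators}, arXiv:1905.03982.
\bibitem[Ag]{Ag} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem[AH]{AH} J.~Avron, I.~Herbst, {\em Spectral and scattering theory of Schr\"odinger operators related to the Stark effect}, Comm. Math. Phys. 52 (1977), 239--254.
\bibitem[B+]{BCD} F.~Bentosela, R.~Carmona, P.~Duclos, B.~Simon, B.~Souillard, R.~Weder, {\em Schr\"odinger operators with an electric field and random or deterministic potentials}, Comm. Math. Phys. 88 (1983), 387--397.
\bibitem[CK]{CK} M.~Christ, A.~Kiselev, {\em Absolutely continuous spectrum of Stark operators}, Ark. Mat. 41 (2003), 1--33.
\bibitem[CFKS]{CFKS} H.~Cycon, R.~Froese, W.~Kirsch, B.~Simon, {\em Schr\"odinger Operators}, Springer, 1987.
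\bibitem[DSS]{DSS} D.~Damanik, R.~Sims, G.~Stolz, {\em Localization for one-dimensional, continuum, Bernoulli--Anderson models}, Duke Math. J. 114 (2002), 59--100.
\bibitem[FH]{FH} R.~Froese, I.~Herbst, {\em Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.
\bibitem[He]{He} I.~Herbst, {\em Dilation analyticity in constant electric field I. The two body problem}, Comm. Math. Phys. 64 (1979), 279--298.
\bibitem[HMS]{HMS} I.~Herbst, J.~S.~M{\o}ller, E.~Skibsted, {\em Spectral analysis of $N$-body Stark Hamiltonians}, Comm. Math. Phys. 174 (1995), 261--294.
\bibitem[Ka]{Ka} T.~Kato, {\em Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.
\bibitem[Li]{Li} W.~Liu, {\em Criteria for eigenvalues embedded into the absolutely continuous spectrum of perturbed Stark type operators}, arXiv:1809.04694.
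\bibitem[Ma]{Ma} E.~Madelung, {\em Quantentheorie in hydrodynamischer Form}, Z. Phys. 40 (1927), 322--326.
\bibitem[Me]{Me} V.~Z.~Meshkov, {\em On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR Sb. 72 (1992), 343--361.
\bibitem[NP]{NP} S.~N.~Naboko, A.~B.~Pushnitskii, {\em Point spectrum on a continuous spectrum for weakly perturbed Stark type operators}, Funct. Anal. Appl. 29 (1995), 248--257.
\bibitem[NW]{NW} J.~von Neumann, E.~Wigner, {\em \"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929), 465--467.
\bibitem[Op]{Op} J.~R.~Oppenheimer, {\em Three notes on the quantum theory of aperiodic effects}, Phys. Rev. 31 (1928), 66--81.
\bibitem[Pl]{Pl} A.~Pli\'s, {\em On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem[RS]{RS} M.~Reed, B.~Simon, {\em Methods of Modern Mathematical Physics}, vols.~II and IV, Academic Press, 1975 and 1978.
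\bibitem[Sa]{Sa} J.~Sahbani, {\em On the absolutely continuous spectrum of Stark Hamiltonians}, J. Math. Phys. 41 (2000), 8006--8015.
\bibitem[Si]{Si} I.~M.~Sigal, {\em Stark effect in multielectron systems: non-existence of bound states}, Comm. Math. Phys. 122 (1989), 1--22.
\bibitem[Ti]{Ti} E.~C.~Titchmarsh, {\em Eigenfunction Expansions Associated with Second-Order Differential Equations, Part II}, Clarendon Press, 1958.
\end{thebibliography}

\end{document}
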